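\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=4pt,itemsep=2pt}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\h}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
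\newcommand{\p}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\enspace}

\begin{document}
\begin{center}
{\LARGE\bfseries The optimal error exponent for commuting pairs\\[2pt]
in lattices of reductive Lie algebras\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\noindent\textbf{Abstract.}\enspace
Let $\Lambda$ be a full lattice in a reductive Lie algebra $\g$ over $\Q$, and put
$E=\dim\g+\dim Z(\g)$. Luo, Song and Zeng showed that a convex body dilated by $H$ contains
$CH^E+O(H^{E-\eta})$ commuting pairs from $\Lambda$, with a saving $\eta$ that decays like
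the reciprocal of the rank. We prove the formula with $\eta=1$, up to a logarithm when $\g$
has a simple ideal of dimension three. This exponent is optimal for every nonzero $\g$ and
every $\Lambda$. The main step is the bound $O(H^{n-2+\eps})$ for linearly independent
commuting pairs in an absolutely simple algebra of dimension $n$, which is sharp for
$\slie_3$. The proof combines a descent on the height with a geometric sieve for arbitrary
moduli. For commuting $m\times m$ integer matrices with $m\ge3$ we obtain an explicit
oscillating second term, of exact order $H^{m^2}$.

\medskip\noindent\textbf{Keywords}\quad Commuting pairs $\cdot$ Lie lattices $\cdot$
Geometric sieve $\cdot$ Integral points

\smallskip\noindent\textbf{Mathematics Subject Classification (2020)}\quad
11D45 $\cdot$ 11N36 $\cdot$ 17B20 $\cdot$ 15B36

\section{Introduction}
Fix a reductive Lie algebra $\g$ over $\Q$ with centre $\z$, a full lattice $\Lambda\subset\g$,
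and a compact convex neighbourhood $B$ of the origin in $\g_\R$. Our subject is the remainder in
the asymptotic formula for
\[
 N_{\Lambda,B}(H)=\#\{(x,y)\in(\Lambda\cap HB)^2:[x,y]=0\}.
\]
Decompose $\g=\z\oplus\bigoplus_i\Res_{\K_i/\Q}\s_i$, with $\s_i$ absolutely simple over the
number field $\K_i$. Let $e_i=[\K_i:\Q]$, and let $n_i$ and $r_i$ be the dimension and absolute
rank of $\s_i$. Call a pair \emph{dependent} if, for every $i$, its two projections to $\s_i$ are
linearly dependent over $\K_i$. Such pairs commute, and they make up the union of the subspaces
\[
 V_\ell=\z^2\oplus\bigoplus_i\{(a_iw,b_iw):w\in\s_i\},\qquad
 \ell=([a_i:b_i])_i\in\prod_i\PP^1(\K_i),
\]
each of dimension $E=\dim\g+\dim\z$. Write $N^{\rm dep}_{\Lambda,B}(H)$ for their contribution
to $N_{\Lambda,B}(H)$, and put
\[
 C_{\Lambda,B}=\sum_\ell\mu_\ell(B^2\cap V_{\ell,\R}),
\]
where the Haar measure $\mu_\ell$ gives $\Lambda^2\cap V_\ell$ covolume one. Set
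$\mathcal L(H)=\log(2H)$ if $\g$ has a simple ideal of dimension three over $\Q$, and
$\mathcal L(H)=1$ otherwise.

Luo, Song and Zeng \cite[Theorem~1.1]{LSZ} proved that $0<C_{\Lambda,B}<\infty$ and that
\begin{equation}\label{eq:old}
 N_{\Lambda,B}(H)-C_{\Lambda,B}H^E\ll H^{E-1}\mathcal L(H)+\sum_{i:r_i\ge2}H^{E-e_i\eta_i},
\end{equation}
where $\eta_i=1/(r_i+2)$ in type $A$ and $\eta_i=1/(r_i+1)$ in the other types. We show that the
sum on the right can be deleted.

\begin{theorem}\label{th:main}
For $H\ge2$,
\begin{equation}\label{eq:main}
 N_{\Lambda,B}(H)=C_{\Lambda,B}H^E+O_{\Lambda,B}\bigl(H^{E-1}\mathcal L(H)\bigr).
\end{equation}
Moreover, for every $\eps>0$,
\begin{equation}\label{eq:rest}
 0\le N_{\Lambda,B}(H)-N^{\rm dep}_{\Lambda,B}(H)\ll_{\Lambda,B,\eps}
 \sum_{i:r_i\ge2}H^{E-2e_i+\eps}.
\end{equation}
For every nonzero $\g$ and every $\Lambda$ there is a body $B$ for which the remainder in
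\eqref{eq:main} is not $o(H^{E-1})$.
\end{theorem}

The new input concerns one simple factor. Let $\s$ be absolutely simple over a number field $\K$
of degree $e$, with ring of integers $\OO$. Identify $\s$ with $\K^n$ by a basis, and let
$\norm x$ be the largest modulus of a conjugate of a coordinate of $x$. Let $I(H)$ be the number
of commuting, $\K$-linearly independent pairs $x,y\in\OO^n$ with $\norm x,\norm y\le H$.

\begin{theorem}\label{th:ind}
If $\s$ has absolute rank at least two, then
\[
 I(H)\ll_{\s,\K,\eps}H^{e(n-2)+\eps}
\]
for every $\eps>0$. For $\s=\slie_3$ over $\Q$ one also has $I(H)\gg H^6=H^{n-2}$ for large $H$.
\end{theorem}

For an ellipsoid the boundary of the body costs less than it does for a box, and the whole saving
of Theorem~\ref{th:ind} appears in the asymptotic formula.

\begin{corollary}\label{cor:ell}
Let $\g$ be absolutely simple over $\Q$, of dimension $n$ and rank at least two, and let $B$ be an
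ellipsoid centred at the origin. If $\vol_\Lambda$ gives $\Lambda$ covolume one, then
\[
 N_{\Lambda,B}(H)=\frac{4\zeta(n-1)}{\zeta(n)}\vol_\Lambda(B)H^n+O_{\Lambda,B,\eps}(H^{n-2+\eps}).
\]
The exponent $n-2$ is optimal if $B$ is the unit ball of a quadratic form that is integral
on~$\Lambda$.
\end{corollary}

For matrices with bounded entries we can identify the second term. Put $L=2\lfloor H\rfloor+1$,
write $\psi(t)=\{t\}-\frac12$, and define
\[
 \Psi_m(L)=\sum_{j\ge1}\frac{\varphi(j)}{j^{m^2-2}}\,\psi\Bigl(\frac L{2j}\Bigr).
\]

\begin{corollary}\label{cor:mat}
For $m\ge3$, the number $N_m(H)$ of ordered commuting pairs of $m\times m$ matrices with entries in
$\Z\cap[-H,H]$ equals
\[
 \frac{2(m+3)}{m+1}\left(\frac{\zeta(m^2-2)}{\zeta(m^2-1)}L^{m^2+1}
 -2m(m-1)\Psi_m(L)L^{m^2}\right)+O_{m,\eps}(H^{m^2-1+\eps}).
\]
One has $(-1)^{\lfloor H\rfloor+1}\Psi_m(L)\ge2^{-m^2-1}$. Thus the second term always has exact
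order $H^{m^2}$, and its sign alternates with the parity of $\lfloor H\rfloor$.
\end{corollary}

Browning, Sawin and Wang \cite{BSW} proved $N_m(H)\ll H^{m^2+2-2/(m+1)}$ and predicted the exponent
$m^2+1$. Chapman and Mudgal \cite{CM} found the asymptotic formula for $m=2$ and the order of
magnitude for $m=3$. The first term of Corollary~\ref{cor:mat} is due to Luo, Song and Zeng
\cite[Corollary~1.3]{LSZ}, whose error term is $O(H^{m^2+1-1/(m+1)})$. For $m=3$ this is
$O(H^{39/4})$, whereas the true order is $H^9$. Their bound for $I(H)$ in $\slie_3$ is
$O(H^{31/4})$, and Theorem~\ref{th:ind} gives $I(H)=H^{6+o(1)}$.

The main term and the count of dependent pairs are taken from \cite{LSZ}. We do not use the
exponential sums of \cite{BSW,LSZ}. We do not improve the factor $\mathcal L(H)$, and we do not
determine the true exponent of $I(H)$ beyond $\slie_3$; see Section~\ref{sec:rem}.

\head{Outline of the proof}
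We first count the elements $x$ that belong to an independent commuting pair of height $H$. If $x$
is regular, its centralizer is spanned by the gradients at $x$ of the basic invariants. Apart from
$x$ itself, these gradients have degree at least two. A partner of height $H$ can therefore exist
only if they are nearly dependent, either modulo a large ideal or at the infinite places. The
dependence locus has codimension three, and a sieve saves $H^{2e-\eps}$.

The sieve builds on the geometric sieve of Ekedahl \cite{Ek}, Poonen \cite{Po} and Bhargava
\cite{Bh}, which Taniguchi and Thorne \cite{TT} adapted to arithmetic progressions. Here the
modulus may be any ideal, with an archimedean part, and a separate argument is needed for high
prime powers. The local densities all come from one integrability statement over $\C$.

We then pass from elements to pairs. If $x$ has many partners, it has much shorter ones. We shrink
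the two entries in turn, in the spirit of Davenport's shrinking lemma \cite[Ch.~12]{Da}. A
dimension inequality in $\s$ shows that reducing the height by a factor $\tau$ loses essentially at
most $\tau^{e(n-2)}$ in the count, and the theorem follows by descent.

Section~\ref{sec:slope} deduces \eqref{eq:main}, \eqref{eq:rest} and the asymptotic formulas of the
corollaries from Theorem~\ref{th:ind}. Section~\ref{sec:descent} contains the descent and
Section~\ref{sec:sieve} the sieve. The geometric statements they use are proved in
Section~\ref{sec:geom}, and the lower bounds in Section~\ref{sec:rem}.

\section{Pairs of fixed slope}\label{sec:slope}
In this section we assume the upper bound of Theorem~\ref{th:ind}.

\subsection{Reduction to one simple factor}
We quote the following lattice point count. Its proof is independent of the Fourier analysis
in~\cite{LSZ}.

\begin{proposition}[{\cite[Section~3]{LSZ}}]\label{pr:dep}
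For $H\ge2$ one has
$N^{\rm dep}_{\Lambda,B}(H)=C_{\Lambda,B}H^E+O_{\Lambda,B}(H^{E-1}\mathcal L(H))$.
\end{proposition}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:rest}]
After scaling, $\Lambda$ lies in a direct sum of a lattice in $\z$ and the lattices
$\OO_{\K_i}^{n_i}$. In absolute rank one the bracket $\bigwedge^2\s_i\to\s_i$ is an isomorphism, so
all commuting pairs are dependent. By Proposition~\ref{pr:dep} and Theorem~\ref{th:ind}, each
factor $\s_j$ therefore contains $O(H^{e_jn_j})$ commuting pairs of height $O(H)$. The centre
contains $O(H^{2\dim\z})$ pairs. A commuting pair that is not dependent is independent in some
factor with $r_i\ge2$, where there are only $O(H^{e_i(n_i-2)+\eps})$ choices. Since
$E=2\dim\z+\sum_je_jn_j$, this proves \eqref{eq:rest}. Adding Proposition~\ref{pr:dep} gives
\eqref{eq:main}.
\end{proof}

\subsection{Ellipsoids and matrices}
In a free abelian group, a nonzero linearly dependent pair is $(aw,bw)$ with $a,b$ coprime and
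$w\ne0$, uniquely up to sign. Put $j=\max(|a|,|b|)$ and $t=\min(|a|,|b|)/j$. For each $j\ge1$ there
are $4\varphi(j)$ slopes $[a:b]$, and the mean of $t$ over them is $1/2$.

\begin{proof}[Proof of the formula in Corollary~\ref{cor:ell}]
Since $B=-B$,
\[
 N^{\rm dep}_{\Lambda,B}(H)=1+4\sum_{j\ge1}\varphi(j)\bigl(\#(\Lambda\cap(H/j)B)-1\bigr).
\]
G\"otze \cite{Go} proved that $\#(\Lambda\cap TB)=\vol_\Lambda(B)T^n+O(T^{n-2})$ for $T\ge1$, for
every centred ellipsoid in dimension $n\ge5$. With the origin removed, this estimate holds for all
$T>0$. As $n\ge8$, the series $\sum\varphi(j)j^{2-n}$ converges. Sum over $j$ and apply
\eqref{eq:rest}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mat}]
By \eqref{eq:rest} we need only count pairs whose images in $M_m(\Z)/\Z I_m$ are $(aw,bw)$. Fix the
slope and put $T=L/j$. If $T\le1$, then $w=0$. Suppose that $T>1$.

Each off-diagonal entry of $w$ has $2\lfloor T/2\rfloor+1=T-2\psi(T/2)$ possible values. Modulo
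scalars, the number of diagonals whose largest and smallest entries differ by $R\ge1$ is
\[
 d(R)=(R+1)^m-2R^m+(R-1)^m,
\]
and $d(0)=1$. Such a diagonal has $(L-|a|R)(L-|b|R)$ admissible pairs of scalar shifts if $R\le T$,
and none otherwise. Now $d(R)=m(m-1)R^{m-2}+O(R^{m-4})$ for $R\ge1$, with no error term when $m=3$.
The polynomial $s^{m-2}(1-s)(1-ts)$ vanishes at $s=0$ and $s=1$. Euler--Maclaurin summation
therefore gives
\[
 \sum_{0\le R\le T}d(R)\Bigl(1-\frac RT\Bigr)\Bigl(1-\frac{tR}T\Bigr)
 =\Bigl(1-\frac{m-1}{m+1}t\Bigr)T^{m-1}+O(T^{m-3}).
\]
So the number of pairs of this slope with $w\ne0$ is
\[
 L^2\Bigl(1-\frac{m-1}{m+1}t\Bigr)\Bigl(T^{m^2-1}-2m(m-1)\psi(T/2)T^{m^2-2}\Bigr)+O(L^2T^{m^2-3}).
\]
This formula is trivially valid for $T\le1$ as well. Sum it over all slopes and add the $L^2$
scalar pairs. The errors total $O(L^{m^2-1})$, and the main terms are those stated.

In $\Psi_m(L)$ the term $j=1$ vanishes and the term $j=2$ is $(-1)^{\lfloor H\rfloor+1}2^{-m^2}$.
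Since $m^2-2\ge7$, the other terms have total modulus at most
$2^{1-m^2}\sum_{j\ge3}(j-1)(2/j)^7<2^{-m^2-1}$.
\end{proof}

\section{Descent for independent pairs}\label{sec:descent}
From now on $\s=\K^n$ is absolutely simple of absolute rank $r\ge2$, so that $n\ge8$. Implied
constants may depend on $\s$, its basis, $\K$ and $\eps$. Write $\kappa$ for the Killing form and
$\s^x$ for the centralizer of $x$. For a $\K$-subspace $U\subset\s$ put
\[
 U(T)=\{w\in U\cap\OO^n:\norm w\le T\}.
\]
Call $w$ \emph{general in $U$} if $w\in U$ and $\rk\ad w$ is as large as possible on $U$.

\subsection{Short vectors in subspaces}
\begin{lemma}\label{le:lattice}
The following hold uniformly in the nonzero subspace $U$.
\begin{enumerate}
\item If $0<T\le T'$, then $\#U(T')\ll(T'/T)^{e\dim U}\#U(T)$.
\item If $U(T)$ spans $U$, then $U(c_0T)$ contains $\gg\#U(T)$ elements that are general in $U$,
where $c_0=n^2+1$.
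\end{enumerate}
\end{lemma}
\begin{proof}
The ball of radius $T'$ in $U\otimes_\Q\R$ is covered by $O((T'/T)^{e\dim U})$ sets of diameter at
most $T$. Taking differences within each set gives (i).

For (ii), choose a basis $(w_i)$ of $U$ in $U(T)$. Take a minor of $\ad w$, of the largest possible
size, that is not identically zero on $U$. Its degree is at most $n$. For each $w\in U(T)$ it is
therefore nonzero at one of the points $w+\sum k_iw_i$ with $0\le k_i\le n$. Each such point arises
from $O(1)$ choices of $w$.
\end{proof}

The descent takes place in the subspaces
\[
 \rr_x=\{y\in\s^x:\kappa(y,[\s^x,\s^x])=0\}.
\]
We prove the next proposition in Section~\ref{sec:radical}.

\begin{proposition}\label{pr:radical}
Let $x\ne0$.
\begin{enumerate}
\item If $[x,y]=0$ and $x$ is general in $\K x+\K y$, then $y\in\rr_x$.
\item If $w$ is general in a nonzero subspace $U\subset\rr_x$, then $\dim U+\dim\s^w\le n-2$.
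\end{enumerate}
\end{proposition}

Let $\EE(H)$ be the set of first entries of the pairs counted by $I(H)$. The descent stops when it
reaches a dependent pair on a line through such an element. The number of these pairs is
\[
 D(H)=\sum_{w\in\EE(H)}\#(\K w)(H).
\]
In particular $\#\EE(H)\le D(H)$. Section~\ref{sec:sieve} proves the following bound.

\begin{proposition}\label{pr:lines}
For $H\ge2$ one has $D(H)\ll H^{e(n-2)+\eps}$.
\end{proposition}

\subsection{Proof of the upper bound in Theorem~\ref{th:ind}}
Put $Q=H^e$. Let $(x',y)$ be counted by $I(H/(n+1))$. One of the elements $x=x'+ky$, $0\le k\le n$,
is general in $\K x'+\K y$. This element lies in $\EE(H)$, and $y\in\rr_x(H)$ by
Proposition~\ref{pr:radical}(i). Hence
\begin{equation}\label{eq:start}
 I\Bigl(\frac H{n+1}\Bigr)\ll\sum_{x\in\EE(H)}\#\rr_x(H).
\end{equation}

Fix $0<\theta<1$ and introduce the increasing sequence of heights
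\[
 H_j=H^{1-\theta_j},\qquad\theta_j=\theta^{j+1}\qquad(0\le j\le n+1).
\]
We take $H$ so large that $c_0H_j\le H$ for all $j$. For $x\in\EE(H)$, the spans of the sets
$\rr_x(H_j)$ form an increasing chain of $n+2$ subspaces of $\s$. So there is a $j\le n$ for which
$\rr_x(H_j)$ and $\rr_x(H_{j+1})$ have the same span $U_x$. Assign one such $j$ to $x$. Two
applications of Lemma~\ref{le:lattice}(i) give
\begin{equation}\label{eq:shrink}
 \#\rr_x(H)\ll Q^{n\theta_{j+1}}\#U_x(H_{j+1})\ll Q^{n\theta_{j+1}+\theta_j\dim U_x}\#U_x(H_j).
\end{equation}
The elements with $U_x=0$ thus contribute $O(Q^{n\theta}D(H))$ to \eqref{eq:start}.

Suppose that $U_x\ne0$. By Lemma~\ref{le:lattice}(ii), $\#U_x(H_j)$ is at most a constant times the
number of $w\in U_x(c_0H_j)$ that are general in $U_x$. Every such $w$ has three properties.
\begin{enumerate}
\item It satisfies $x\in\s^w(H)$.
\item It satisfies $\dim U_x\le n-2-\dim\s^w$, by Proposition~\ref{pr:radical}(ii).
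\item It lies in $\EE(H)$. Indeed $x$ is an independent partner of $w$ unless $w\in\K x$, and in
that case any independent partner of $x$ will serve.
\end{enumerate}
Insert this in \eqref{eq:shrink} and sum over $x$ for fixed $w$. The elements $x$ with index $j$
and $U_x\ne0$ contribute to \eqref{eq:start} at most a constant times
\[
 Q^{n\theta_{j+1}}\sum_{\substack{w\in\EE(H)\\\norm w\le c_0H_j}}Q^{\theta_j(n-2-\dim\s^w)}\#\s^w(H)
 \ll Q^{\theta_j(n-2+n\theta)}\sum_{\substack{w\in\EE(H)\\\norm w\le c_0H_j}}\#\s^w(H_j).
\]
Here we used Lemma~\ref{le:lattice}(i) once more. In the last sum, the vectors of $\s^w(H_j)$
outside $\K w$ give at most $I(c_0H_j)$, and those in $\K w$ give at most $D(H)$. We conclude that
\begin{equation}\label{eq:recursion}
 I\Bigl(\frac H{n+1}\Bigr)\ll Q^{2n\theta}D(H)
 +\sum_{j=0}^nQ^{\theta_j(n-2+n\theta)}I(c_0H^{1-\theta_j}).
\end{equation}

Let $\alpha=\limsup_{H\to\infty}\log(1+I(H))/\log Q$, so that $0\le\alpha\le2n$. By
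\eqref{eq:recursion} and Proposition~\ref{pr:lines}, either $\alpha\le n-2+2n\theta$ or, for some $j$,
\[
 \alpha\le\theta_j(n-2+n\theta)+(1-\theta_j)\alpha.
\]
The second alternative gives $\alpha\le n-2+n\theta$. Letting $\theta\to0$ yields $\alpha\le n-2$,
which is the required bound.\qed

\section{A sieve for regular elements}\label{sec:sieve}
We now prove Proposition~\ref{pr:lines}. The invariant polynomials on $\s$ have homogeneous
generators over $\K$ of degrees $2=d_1<d_2\le\dots\le d_r$. Let $g_1,\dots,g_r:\s\to\s$ be their
gradients with respect to $\kappa$, so that $g_i$ is homogeneous of degree $d_i-1$. We normalize them
to have coefficients in $\OO$, with $g_1(x)=x$. Let $G(x)$ be the $n\times r$ matrix with columns
$g_i(x)$.

We use two classical facts \cite{Ko,Ve}. The matrix $G(x)$ has rank $r$ exactly when $x$ is regular,
that is, when $\dim\s^x=r$, and its columns are then a basis of $\s^x$. The irregular elements form
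a closed cone $Z$ of codimension three.

\subsection{Distance to the irregular locus}
At an infinite place $v$, put $e_v=[\K_v:\R]$, and let $\delta_v(x)$ be the least singular value of
$G(x)$ for $x\in\K_v^n$. This function is Lipschitz on bounded sets.

At a prime $\p$, and for $x\in\OO_\p^n$, let $b_\p(x)\le\infty$ be the largest valuation of an
elementary divisor of $G(x)$. Thus $b_\p(x)\ge j$ if and only if $G(x)a\equiv0\pmod{\p^j}$ for some
primitive $a\in\OO_\p^r$. This condition depends only on $x$ modulo $\p^j$.

For regular $x\in\s(T)$, where $T\ge1$, define
\[
 \qq(x)=\prod_\p\p^{b_\p(x)},\qquad
 P_T(x)=\Nm\qq(x)\prod_{v\mid\infty}\max\{1,\delta_v(x/T)^{-1}\}^{e_v}.
\]

\begin{lemma}\label{le:partner}
If $x\in\EE(H)\cap\s(T)$ is regular, then $P_T(x)\gg(T^2/H)^e$.
\end{lemma}
\begin{proof}
Let $y\in\s^x(H)$ be independent of $x$, and write $y=G(x)a$ with $a\in\K^r$. Then $a_i\ne0$ for
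some $i\ge2$. Since $y$ is integral, the Smith normal form at each prime gives
$a_i\qq(x)\subset\OO$. At an infinite place, the identity $y=\sum_ka_kT^{d_k-1}g_k(x/T)$ gives
$|a_i|_vT^{d_i-1}\delta_v(x/T)\ll H$. As $d_i\ge3$, we obtain
\[
 1\le\Nm\qq(x)\prod_{v\mid\infty}|a_i|_v^{e_v}\ll(H/T^2)^eP_T(x).\qedhere
\]
\end{proof}

The sieve needs the following local estimates, which are proved in Sections~\ref{sec:complex}
and~\ref{sec:places}.

\begin{proposition}\label{pr:local}
\leavevmode
\begin{enumerate}
\item Let $v\mid\infty$. In any fixed bounded subset of $\K_v^n$, the set where $\delta_v\le\rho$ has
volume $O(\rho^{2e_v})$.
\item There is a constant $A\ge1$ such that, for all $\p$ and all $j\ge1$, the set where $b_\p\ge j$
has density at most $A\,\Nm\p^{-2j-1}$ in $\OO_\p^n$.
\end{enumerate}
\end{proposition}

\subsection{The sieve}
\begin{proposition}\label{pr:sieve}
For $1\le R\le T^e$, the number of regular $x\in\s(T)$ with $P_T(x)\ge R$ is $O(T^{en+\eps}R^{-2})$.
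\end{proposition}

We use two elementary counts. First, a variety of dimension $s$ and bounded degree in $\A^n$, over
any field, has $O(V^s)$ points in a product of $n$ sets of size $O(V)$. This is the Schwartz--Zippel
bound. Second, a coset of a nonzero ideal $\dd\subset\OO$ has
\begin{equation}\label{eq:disc}
 O\Bigl(1+\Nm\dd^{-1}\prod_{v\mid\infty}t_v^{e_v}\Bigr)
\end{equation}
elements in any product of discs of radii $t_v$. Indeed, taking the norm of a difference shows that
there is at most one element if $\prod(2t_v)^{e_v}<\Nm\dd$. The general case follows by covering.

\begin{proof}[Proof of Proposition~\ref{pr:sieve}]
A \emph{modulus} consists of a nonzero ideal $\dd\subset\OO$ and integers $k_v\ge0$ for
$v\mid\infty$. Its size is $M=\Nm\dd\prod_v2^{e_vk_v}$. Call it \emph{admissible for $x$} if
$\dd\mid\qq(x)$ and if $\delta_v(x/T)\le2^{-k_v}$ whenever $k_v>0$. To each $x$ being counted,
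assign an admissible modulus of the largest size $M\le R$. Put
\[
 \omega(\dd)=\prod_{\p\mid\dd}\frac A{\Nm\p}.
\]
We shall show that the number of $x$ assigned to a given modulus is
\begin{equation}\label{eq:goal}
 \ll T^{en}R^{-2}\omega(\dd)\log(2T).
\end{equation}
This suffices, because there are $O(T^\eps)$ choices of $(k_v)$, and
\[
 \sum_{\Nm\dd\le R}\omega(\dd)\le R^\eps\prod_\p\Bigl(1+\frac A{\Nm\p\,(\Nm\p^\eps-1)}\Bigr)\ll R^\eps.
\]

\head{Counting cells}
Fix the modulus and put $V=R/M\ge1$. Divide each $\K_v^n$ into cubes of side $R^{1/e}2^{-k_v}$. A
\emph{cell} is the set of $x\in\OO^n$ in a given class modulo $\dd$ and in a given cube at each
infinite place. By \eqref{eq:disc}, a fixed integral linear form takes $O(V)$ values on a cell.

Call a cube \emph{relevant} if it meets the ball of radius $T$ and, when $k_v>0$, does so at a point
with $\delta_v(x/T)\le2^{-k_v}$. Since $R^{1/e}\le T$, we have $\delta_v(x/T)\ll2^{-k_v}$ throughout
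a relevant cube. By Proposition~\ref{pr:local}(i), the number of relevant cubes at $v$ is
\[
 \ll\bigl((T/R^{1/e})^n\,2^{(n-2)k_v}\bigr)^{e_v}.
\]
By Proposition~\ref{pr:local}(ii), the condition $\dd\mid\qq(x)$ leaves at most
$\Nm\dd^{n-2}\omega(\dd)$ classes modulo $\dd$. The number of cells to be considered is therefore
\begin{equation}\label{eq:cells}
 \ll(T^e/R)^nM^{n-2}\omega(\dd)=T^{en}R^{-2}\omega(\dd)V^{2-n}.
\end{equation}

Let $V_0\ge4^e$ be a large constant. If $V\le V_0$, each cell has $O(1)$ points, and \eqref{eq:goal}
follows. Suppose that $V>V_0$, and let $x$ be assigned to our modulus. Increasing one $k_v$ by one
would keep the size below $R$, so maximality forces $\delta_v(x/T)>2^{-k_v-1}$ for all $v$. Hence
\[
 R\le P_T(x)\le2^eM\,\Nm\qq(x)/\Nm\dd,
\]
and so $\dd\ne\qq(x)$. Thus there is a prime $\p$ with
\begin{equation}\label{eq:extra}
 \dd\p\mid\qq(x),\qquad\Nm\p>V,
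\end{equation}
the inequality coming again from maximality. For such a prime, \eqref{eq:disc} shows that a cell has
$O(1)$ points in each class modulo $\dd\p$. It remains to improve the trivial bound $O(V^n)$ per cell
by a factor $V^2$ on average. We distinguish two cases.

\head{Primes not dividing $\dd$}
Here we adapt the usual argument of the geometric sieve. For regular $x\in\s$, the closure of the
cone $Z+\overline\K x$ has dimension at most $n-2$. Choose a linear surjection
$\pi:\A^n\to\A^{n-2}$ over $\K$ whose kernel meets this closure only at zero. Then $\pi$ is finite
on $Z$, and $\pi(x)\notin\pi(Z)$. So some polynomial $F$ over $\K$ vanishes on $\pi(Z)$ but not at
$\pi(x)$. By Noetherianity, a fixed finite list of pairs $(\pi,F)$ serves for all regular $x$. We
scale them to have coefficients in $\OO$.

Let $Z_\p$ be the zero locus of the maximal minors of $G$ modulo $\p$. If $V_0$ is large enough and
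$\Nm\p>V_0$, then $F\circ\pi$ vanishes on $Z_\p$, and the fibres of $\pi$ on $Z_\p$ have bounded size.

Fix a cell and a pair $(\pi,F)$, and count the $x$ with $F(\pi(x))\ne0$ that satisfy
\eqref{eq:extra} for some $\p\nmid\dd$. There are $O(V^{n-2})$ values of $\pi(x)$. Since
$x\bmod\p\in Z_\p$, the prime $\p$ divides $F(\pi(x))$, which leaves $O(\log2T)$ choices for $\p$.
Given $\pi(x)$ and $\p$, there are $O(1)$ choices for $x$ modulo $\p$. These determine $x$ modulo
$\dd\p$ and so leave $O(1)$ choices for $x$. Each cell thus contributes $O(V^{n-2}\log2T)$, and
\eqref{eq:cells} gives the bound \eqref{eq:goal} in this case.

\head{Primes dividing $\dd$}
There are $O(\log2T)$ such primes. Fix one with $q=\Nm\p>V$, let $\p^j$ be its exact power in $\dd$,
and write $V=q^\vartheta$ with $0<\vartheta<1$. Let $c$ be a class modulo $\p^j$ on which
$b_\p\ge j$. Denote by $\beta(c)$ the proportion of its $q^n$ lifts modulo $\p^{j+1}$ on which
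$b_\p\ge j+1$. We claim that a cell contained in $c$ has
\begin{equation}\label{eq:interp}
 O\bigl(V^n\beta(c)^\vartheta\bigr)
\end{equation}
points with $b_\p\ge j+1$.

Take $x_0\in c$ and a uniformizer $\varpi$, and write $x=x_0+\varpi^ju$. Then
\[
 G(x)\equiv G(x_0)+\varpi^jG'(x_0)u\pmod{\varpi^{j+1}}.
\]
Put $G(x_0)$ in Smith normal form. In $G(x)$, use the diagonal entries of valuation less than $j$ to
clear their rows and columns. This changes the remaining block only by multiples of $\varpi^{j+1}$.
That block is therefore $\varpi^j$ times a matrix whose reduction is affine linear in $u$, and
$b_\p(x)\ge j+1$ exactly when this reduction has dependent columns. So the lifts in question are the
$\F_q$-points of a subvariety $X\subset\A^n$ defined by equations of degree at most $r$.

We may assume that $X(\F_q)$ is nonempty. Repeatedly replace each $\F_q$-irreducible component that
is not geometrically irreducible by the intersection of its geometric components. This does not
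change $X(\F_q)$. It ends with boundedly many geometrically irreducible varieties over $\F_q$ of
bounded degree. Let $s$ be their largest dimension. The Lang--Weil estimate \cite{LW} gives
$\beta(c)q^n\gg q^s$, since $q>V_0$.

On the cell, each coordinate of $u\bmod\p$ takes $O(V)$ values, and $u\bmod\p$ determines $x$ up to
$O(1)$ choices. The Schwartz--Zippel bound now leaves $O(V^s)$ points, and
$V^s=(q^s)^\vartheta\ll V^n\beta(c)^\vartheta$. This proves \eqref{eq:interp}.

By H\"older's inequality and Proposition~\ref{pr:local}(ii), applied with both $j$ and $j+1$,
\[
 \sum_c\beta(c)^\vartheta\le\Bigl(\sum_c1\Bigr)^{1-\vartheta}\Bigl(\sum_c\beta(c)\Bigr)^\vartheta
 \le Aq^{jn}q^{-(2j+1)(1-\vartheta)-(2j+3)\vartheta}=Aq^{jn-2j-1}V^{-2}.
\]
In \eqref{eq:cells} we bounded the number of classes $c$ by $Aq^{jn-2j-1}$. Summing
\eqref{eq:interp} over the cells therefore gives at most a constant times $V^{n-2}$ times the right
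side of \eqref{eq:cells}. Summing over $\p\mid\dd$ completes the proof of \eqref{eq:goal}.
\end{proof}

\subsection{Summing over lines}
\begin{proof}[Proof of Proposition~\ref{pr:lines}]
On each $\K$-line meeting $\EE(H)$ choose a shortest nonzero integral vector $w$. It also belongs to
$\EE(H)$. Let $T$ be the power of two with $T/2<\norm w\le T$, so that $1\le T\le2H$.
Lemma~\ref{le:lattice}(i), applied at the heights $T/2$ and $H$, shows that the line contributes
$O((H/T)^{2e})$ to $D(H)$.

There are $O(T^{e(n-3)})$ irregular $w$. By Lemma~\ref{le:partner} and Proposition~\ref{pr:sieve},
with $R$ a small constant times $(T^2/H)^e$, there are $O(T^{en+\eps}(H/T^2)^{2e})$ regular $w$.
This last bound is trivial if $R<1$. As $n\ge8$,
\[
 D(H)\ll\sum_T\bigl(H^{2e}T^{e(n-5)}+H^{4e}T^{e(n-6)+\eps}\bigr)\ll H^{e(n-2)+\eps}.\qedhere
\]
\end{proof}

\section{Geometry of centralizers}\label{sec:geom}
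In the first two subsections we extend scalars to $\C$. This does not affect the maximal rank of
$\ad$ on a subspace. Let $\h\oplus\nn$ be a Borel subalgebra, with Cartan subalgebra $\h$ and
nilradical $\nn$.

\subsection{Subspaces of a centralizer}\label{sec:radical}
\begin{proof}[Proof of Proposition~\ref{pr:radical}]
(i) The alternating form $\Omega_x(u,v)=\kappa(x,[u,v])$ has kernel $\s^x$. In a basis adapted to
this kernel, the Schur complement of the nondegenerate block of $\Omega_x+t\Omega_y$ is
$t\,\Omega_y|_{\s^x}+O(t^2)$. It vanishes for small $t$, because $x$ is general. Hence $\Omega_y$ is
zero on $\s^x$, which says that $y\in\rr_x$.

(ii) Write $\rk\ad w=2d$. We must show that $\dim U\le2d-2$. Every nonzero adjoint orbit has
dimension at least $2r$, so $d\ge2$.

The space $\rr_x$ is an ideal of $\s^x$ with $\kappa(\rr_x,[\rr_x,\rr_x])=0$. It is solvable by
Cartan's criterion, so we may assume that $U\subset\h\oplus\nn$. Let $\bar U$ be the projection of
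$U$ to $\h$, and put $t=\dim\bar U$. There are finitely many nilpotent orbits, and each meets $\nn$
in at most half its dimension \cite[Theorem~3.3.7]{CG}. Those meeting $U$ have dimension at most
$2d$. Thus $\dim(U\cap\nn)\le d$, and
\[
 \dim U\le d+t.
\]
It suffices to prove that $d\ge t+2$. We do this outside type $A_2$, and may assume that $t\ge1$.

Choose an element of $U$ whose projection $h$ lies on no root hyperplane except those containing
$\bar U$. The nonzero values of the roots at $h$ are eigenvalues of its adjoint action. So $2d$ is at
least the number of roots not vanishing at $h$. The vanishing roots form a Levi subsystem of rank at
most $r-t$. For a suitable base they are therefore spanned by simple roots, and at least $t$ simple
roots do not vanish.

If $r\ge3$, take these $t$ roots, the sum of one of them and an adjacent simple root, and the sum of
all the simple roots. These are $t+2$ distinct positive roots outside the Levi subsystem. In types
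$B_2$ and $G_2$ there are at least four positive roots, and at most $2-t$ of them vanish. In both
cases $d\ge t+2$.

In type $A_2$ we may assume that $\dim U\ge3$, since $d\ge2$. For regular $x$ we have
$\dim\rr_x\le2$. For irregular semisimple $x$, the solvable ideal $\rr_x$ of
$\s^x\cong\mathfrak{gl}_2$ has dimension at most one. Hence $x$ is conjugate to $E_{13}$. Modulo
scalars its centralizer consists of the matrices $a_1E_{22}+a_2E_{12}+a_3E_{23}+a_4E_{13}$, and such
a matrix is irregular exactly when $a_1a_4=a_2a_3$. This nondegenerate quadric contains no subspace
of dimension three. So $w$ is regular, and $\dim U\le4=2d-2$.
\end{proof}

\subsection{An integral over the complex Lie algebra}\label{sec:complex}
Give $\s$ the Hermitian norm $|\cdot|$ attached to a compact form, with $\h$ orthogonal to $\nn$. Let
$\delta(x)$ be the least singular value of $G(x)$, and put $J(x)=g_1(x)\wedge\dots\wedge g_r(x)$.
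Both $\delta$ and $|J|$ are invariant under the compact group, and $\delta\gg|J|$ on bounded sets.
All integrals are with respect to Lebesgue measure.

\begin{proposition}\label{pr:int}
The function $\delta^{-4}$ is locally integrable on $\s$.
\end{proposition}

Let $\Delta$ be the product of the positive roots. The restriction of $G$ to $\h$ is the matrix of
gradients of the basic Weyl group invariants, and its determinant is a nonzero constant times
$\Delta$. We begin with an integral over $\h$. Related integrals of powers of Weyl discriminants are
studied by Glazer, Gordon and Hendel~\cite{GGH}.

\begin{lemma}\label{le:cartan}
For an irreducible root system of any rank $r\ge1$ other than $G_2$, and for $0<s<4$, the function
$|\Delta|^2\delta^{-s}$ is locally integrable on $\h$.
\end{lemma}
\begin{proof}
We use induction on the rank. Let $h_0\ne0$. Its stabilizer $W_0$ in the Weyl group $W$ is the Weyl
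group of the roots vanishing at $h_0$. The irreducible components of this subsystem have smaller
rank, and none has type $G_2$. Let $\Delta_i$ and $\delta_i$ be the corresponding functions for these
components. The map $\h/W_0\to\h/W$ is a local isomorphism at the image of $h_0$. Near $h_0$ we
therefore have
\[
 |\Delta|^2\delta^{-s}\ll\prod_i|\Delta_i|^2\Bigl(1+\sum_i\delta_i^{-s}\Bigr),
\]
which is integrable by induction. Hence the integral over $\frac12\le|h|\le1$ is finite.

For $0<\lambda\le1$ we have $\delta(\lambda h)\ge\lambda^{d_r-1}\delta(h)$, and $\Delta$ has degree
$rd_r/2$. The shell $\lambda/2\le|h|\le\lambda$ thus contributes $O(\lambda^{r(d_r+2)-s(d_r-1)})$.
Now $r(d_r+2)\ge4(d_r-1)$. This is clear for $r\ge4$, and for $r=1,2,3$ it follows from
$d_r\le2,4,6$ respectively. The exponent is therefore positive, and the sum over dyadic shells
converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:int}]
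Since $\delta(\lambda x)\ge\delta(x)$ for $\lambda\ge1$, it suffices to integrate over the unit ball
$\mathcal B$. Let $\mathbf G$ be the adjoint group and $\mathbf T$ the maximal torus with Lie algebra
$\h$. For measurable $\phi\ge0$, the Weyl integration formula reads
\begin{equation}\label{eq:weyl}
 \int_\s\phi=c\int_{\mathbf G/\mathbf T}\int_\h\phi(\gamma h)|\Delta(h)|^4\,dh\,d\gamma.
\end{equation}
For regular $h$, the unipotent group maps bijectively onto $h+\nn$ with real Jacobian $|\Delta(h)|^2$.
If $\phi$ is invariant under the compact group, the Iwasawa decomposition therefore gives
\begin{equation}\label{eq:iwasawa}
 \int_\s\phi=c'\int_\h\int_\nn\phi(h+u)|\Delta(h)|^2\,du\,dh.
\end{equation}

For every $h\in\h$, the sum of $h$ and the simple root vectors is regular \cite{Ko}. So
$u\mapsto J(h+u)$ is a nonzero polynomial map of bounded degree on $\nn$. By compactness, its largest
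coefficient is bounded below for $|h|\le1$. The standard sublevel set estimate for polynomials then
gives an $\eta\in(0,1)$ with
\begin{equation}\label{eq:sublevel}
 \sup_{|h|\le1}\int_{|u|\le1}|J(h+u)|^{-\eta}\,du<\infty.
\end{equation}

Suppose first that $\s$ is not of type $G_2$. We have $g_i(h+u)\in g_i(h)+\nn$. For regular $h$ this
follows from equivariance under the unipotent group, and in general by continuity. Hence
$\delta(h+u)\ge\delta(h)$, and on $\mathcal B$ we obtain
\[
 \delta(h+u)^{-4}\ll\delta(h)^{-4+\eta}|J(h+u)|^{-\eta}.
\]
The proposition follows from \eqref{eq:iwasawa}, \eqref{eq:sublevel} and Lemma~\ref{le:cartan}.

In type $G_2$ we prove that $\int_{\mathcal B}|J|^{-4}$ is finite. There is a generator $\xi$ of
$\bigwedge^2\h$ with $J(\gamma h)=\Delta(h)\,\gamma\xi$. For $\phi=|J|^{-4}$, the integrand in
\eqref{eq:weyl} is thus $|\gamma\xi|^{-4}$, which does not depend on $h$. Let $\rho_\gamma$ be the
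largest semi-axis of the ellipsoid $\{h\in\h:|\gamma h|\le1\}$. A fixed positive proportion of this
ellipsoid satisfies $|h|\ge\rho_\gamma/2$. We may therefore restrict the integral to
\[
 \mathcal B'=\{\gamma h\in\mathcal B:\Delta(h)\ne0,\ |h|\ge\rho_\gamma/2\},
\]
at the cost of a constant factor. This set is invariant under the compact group.

An orthonormal basis of $\gamma\h$ has the form $\gamma h_1,\gamma h_2$ with
$|h_1|,|h_2|\le\rho_\gamma$. Taking its exterior product gives $1\ll\rho_\gamma^2|\gamma\xi|$.
Consequently $|J(x)|\gg|\Delta(h)|\,|h|^{-2}$ whenever $x\in\mathcal B'$ is conjugate to $h$. By
\eqref{eq:iwasawa} and \eqref{eq:sublevel},
\[
 \int_{\mathcal B'}|J|^{-4}\ll\int_{|h|\le1}|h|^{8-2\eta}|\Delta(h)|^{-2+\eta}\,dh.
\]
Away from the origin the zeros of $\Delta$ are simple, so the integrand is locally integrable there.
It is homogeneous of degree $-4+4\eta$ on a space of real dimension four. The integral converges.
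\end{proof}

\subsection{Passage to all places}\label{sec:places}
We transfer Proposition~\ref{pr:int} to the completions of $\K$ by resolution of singularities, as in
the work of Igusa and Denef \cite{De}. Integrality of multiplicities produces the extra factor
$\Nm\p^{-1}$ in Proposition~\ref{pr:local}(ii).

\begin{proof}[Proof of Proposition~\ref{pr:local}]
By Hironaka's theorem \cite{Hi} there is a projective birational morphism $Y\to\A^n_\K$, with $Y$
smooth, on which the minors of $G$ of sizes $r$ and $r-1$ generate the ideals of divisors $D_r$ and
$D_{r-1}$. Let $\mathcal K$ be its Jacobian divisor, and put
\[
 \Theta=\mathcal K-2D_r+2D_{r-1}.
\]
At an infinite place, $\delta_v$ is comparable to the largest modulus of a minor of size $r$ divided
by the largest modulus of a minor of size $r-1$. At a prime, the same quotient equals
$\Nm\p^{-b_\p}$. Consider the measures $\delta_v^{-2e_v}dx$ and $\Nm\p^{2b_\p}dx$. The pullback of
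each to $Y$ has a density locally comparable to the normalized absolute value of an equation for
$\Theta$.

Suppose that a component of $\Theta$ has multiplicity $k$, and let $t=0$ be its equation near a
general complex point. The pullback of $\delta^{-4}dx$ has density comparable to $|t|^{2k}$ there.
Proposition~\ref{pr:int} forces $k>-1$. As $k$ is an integer, $\Theta$ is effective.

All the pulled-back densities are therefore locally bounded. Since $Y\to\A^n$ is proper, the measures
above are finite on compact sets. Markov's inequality gives (i). It also gives (ii) at any fixed
finite set of primes, if $A$ is large enough.

Outside a finite set of primes, $Y$ has a smooth model $\mathcal Y$ that is projective over
$\A^n_{\OO_\p}$. We may assume that the three divisors extend with their defining properties and that
$\Theta$ remains effective. Put $q=\Nm\p$. By properness, almost every $x\in\OO_\p^n$ lifts uniquely
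to $\mathcal Y(\OO_\p)$. The pullback of $q^{2b_\p}dx$ is bounded by the canonical measure, which
gives mass $q^{-n}$ to each residue disc. If $b_\p(x)\ge1$, the lift reduces to a point of $D_r$, and
$D_r$ has $O(q^{n-1})$ points over $\F_q$. Hence
\[
 \int_{b_\p\ge1}q^{2b_\p(x)}\,dx\ll q^{-1}
\]
uniformly in $\p$, and (ii) follows.
\end{proof}

\section{Remarks on the error term}\label{sec:rem}
It remains to prove the assertions of optimality.

\head{The exponents $E-1$ and $n-2$}
Let $\g\ne0$, and take for $B$ the unit cube in a basis of $\Lambda$. For each positive integer $k$,
the function $N_{\Lambda,B}(H)$ is constant on $k\le H<k+1$, while $C_{\Lambda,B}H^E$ increases there
by $\gg k^{E-1}$. So the remainder is not $o(H^{E-1})$, and Theorem~\ref{th:main} is proved.

For the unit ball of an integral quadratic form, the count is constant on $k\le H^2<k+1$. The main
term in Corollary~\ref{cor:ell} increases there by $\gg H^{n-2}$. This completes the proof of that
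corollary.

\head{Independent pairs in $\slie_3$}
Let $q$ be an integer in $[H/2,H]$. There are $q^5$ matrices modulo $q$ of the form
$uv^{\mathsf T}$ with $u,v\in(\Z/q\Z)^3$ and $u_1=1$. Lift each to the integer matrix $X$ for which
$X-q\operatorname{diag}(10,20,30)$ has entries in $[0,q)$. The Gershgorin discs of $X$ are disjoint,
so $I_3,X,X^2$ are linearly independent. Put $\tau=\Tr X$. Since $X^2\equiv\tau X\pmod q$, the matrix
$X'=(X^2-\tau X)/q$ is integral, with entries $O(H)$. Thus
\[
 x=3X-\tau I_3,\qquad y=3X'-(\Tr X')I_3
\]
is an independent commuting pair in $\slie_3(\Z)$ of height $O(H)$. Modulo scalars we have
$y=(x^2-\tau x)/(3q)$. The pair therefore determines $q$ and $\tau$, and hence $X$. We obtain
$\gg H^6$ distinct pairs, which completes the proof of Theorem~\ref{th:ind}.

\head{What remains open}
The factor $\mathcal L(H)$ in \eqref{eq:main} comes only from dependent pairs, and it cannot simply
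be omitted. For the unit cube in a basis of $\slie_2(\Z)$, the remainder is $\gg H^2\log\log H$ along
a sequence of heights. A matching upper bound is equivalent to an open problem on the sum-of-divisors
function \cite[Section~6]{LSZ}.

The saving of two in Theorem~\ref{th:ind} is the largest that holds for all $\s$, but an individual
algebra may admit more. Suppose that $\s$ is split over $\Q$, with dual Coxeter number $h^\vee$.
Pairing the multiples of a long root vector with its centralizer gives
$I(H)\gg H^{n-2h^\vee+3}$. We do not know the true exponent outside type $A_2$. By \eqref{eq:rest},
a better bound for $I(H)$ would not change the remainder in \eqref{eq:main}.

\end{document}
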